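\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\bX{\overline{X}}
\def\bY{\overline{Y}}

\begin{document}
\title{On the Wiener coupling on a star graph: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hajri and Arnaudon stated a three-part theorem on two solutions of the interface SDE which are independent given the noise, on a star graph with $N\ge3$ rays. We give a short proof of its first two parts, based on It\^o's formula for three square roots. The third part, according to which the two solutions occupy independent rays at a fixed time, is false. We replace it by an exact identity: for instance, with equal weights, the two rays coincide with probability $2/N$.
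\end{abstract}

\section{Introduction and main results}

Walsh Brownian motion (WBM) \cite{W,BPY} lives on $N$ half lines glued at their origin. Its distance to the origin is a reflecting Brownian motion, and each of its excursions is placed on the $i$th half line with probability $p_i$. Tsirelson \cite{T} discovered that for $N\ge3$ a Brownian filtration cannot carry such a process. His method is to perturb the underlying noise slightly and to bound from below the distance between the two resulting copies of the process. It was developed further in \cite{BEKSY,EY}.

The interface SDE of Hajri and Raimond \cite{HR} describes a WBM driven by a different Brownian motion on each ray. Its solution is strong for $N=2$ (see also \cite{P,LR}) and only weak for $N\ge3$. To measure the randomness left once the noise is known, Hajri and Arnaudon \cite{HA} considered two solutions which are conditionally independent given the noise. Their main result, \cite[Theorem 1.5]{HA}, has three assertions. (We use the numbering of the arXiv version.)

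In this note we prove the first two assertions, in full generality, by a shorter and more elementary argument. The third cannot be proved, because it fails for every $N\ge3$ and every choice of the weights. We prove the identity which takes its place.

\subsection{Notations}

Let $G$ be a star graph with rays $E_1,\dots,E_N$, origin $0$ and geodesic distance $d$. Put $|x|=d(x,0)$, $E_i^*=E_i\setminus\{0\}$, and $\varepsilon(x)=i$ for $x\in E_i^*$. Fix weights $p_1,\dots,p_N\in(0,1)$ with sum $1$. Let $\mathcal D$ consist of the continuous functions on $G$ whose restrictions $f_i$ to the rays are $C^2$ on $[0,\infty)$, have bounded first and second derivatives, and satisfy $\sum_ip_if_i'(0)=0$. We write $f',f''$ for derivatives along the rays, with $f'(0)=0$ and $f''(0)=\sum_ip_if_i''(0)$. All solutions below start from $0$.

\begin{definition}
A solution of the interface SDE $(I)$, in a filtration $(\mathcal F_t)$, consists of an $(\mathcal F_t)$-Brownian motion $W$ in $\mathbb R^N$ and a continuous adapted $G$-valued process $X$ such that
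$$f(X_t)=f(0)+\sum_{i=1}^N\int_0^t(f'1_{E_i})(X_s)\,dW^i_s+\frac12\int_0^tf''(X_s)\,ds,\qquad f\in\mathcal D.$$
If $(X,W)$ and $(Y,W)$ are solutions in one filtration, $(X,Y,W)$ is called a coupling. It is the Wiener coupling when, in addition, $X$ and $Y$ are conditionally independent given $W$.
\end{definition}

For $x\in E_i$, let $\overline x$ be the point of $E_i$ with $|\overline x|=|x|/(Np_i)$. Set $\bX^i=|\bX|1_{E_i}(X)$, and let $g^X_t=\sup\{s<t:X_s=0\}$, with $g^X_0=0$.

Besides standard It\^o calculus, we use two known facts.

\smallskip
\noindent\textbf{(A)} (\cite[Theorem 2.3(i)]{HR} and the Freidlin--Sheu formula \cite{FS}.) Equation $(I)$ has a solution, the law of $(X,W)$ is unique, and $X$ is a WBM. The process $|X|=B^X+L^X$ is a reflecting Brownian motion, where $B^X=\sum_i\int1_{E_i^*}(X)\,dW^i$ and $L^X$ is continuous, nondecreasing and grows only when $X=0$. Moreover,
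\begin{equation}\label{coord}
d\bX^i_s=\frac1{Np_i}1_{E_i^*}(X_s)\,dB^X_s+\frac1N\,dL^X_s .
\end{equation}
In particular $X_t\ne0$ a.s.\ for each $t>0$, and $\EE|\bX_t|=\EE L^X_t=\sqrt{2t/\pi}$.

\smallskip
\noindent\textbf{(B)} (Balayage formula, \cite[Chapter VI, Theorem 4.2]{RY}.) Let $Z$ be a continuous real semimartingale with $Z_0=0$, and let $k$ be bounded and predictable. Then $k_{g^Z_t}Z_t=\int_0^tk_{g^Z_s}\,dZ_s$.

\subsection{Main results}

\begin{theorem}\label{main}
Let $N\ge3$ and let $(X,Y,W)$ be the Wiener coupling started from $X_0=Y_0=0$.
\begin{itemize}
\item[(i)] The process $d(\bX_t,\bY_t)-\frac{N-2}N(|\bX_t|+|\bY_t|)$ is a martingale. Hence
$$\EE[d(\bX_t,\bY_t)]=2\,\frac{N-2}N\sqrt{\frac{2t}\pi}.$$
\item[(ii)] For every $t>0$, $\PP(g^X_t=g^Y_t)=\PP(X_t=Y_t)=0$.
\item[(iii)] For every $t>0$,
$$\sum_{i=1}^N\PP\big(\varepsilon(Y_t)=i\,\big|\,\varepsilon(X_t)=i\big)=2.$$
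In particular, $\PP(\varepsilon(X_t)=\varepsilon(Y_t))=2/N$ when all $p_i$ equal $1/N$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) are those of \cite[Theorem 1.5]{HA}. Part (iii) of that theorem asserts that $\varepsilon(X_t)$ and $\varepsilon(Y_t)$ are independent, in which case the sum above would be $1$. The independence of $\varepsilon(X_t)$ and $W$, deduced from it in \cite[Corollary 1.6]{HA}, has to be replaced by the following.

\begin{corollary}\label{cor}
Let $N\ge3$, $t>0$, let $(X,W)$ solve $(I)$, and put $C_i=\PP(\varepsilon(X_t)=i\,|\,W)$. Then
$$\sum_{i=1}^N\frac{\operatorname{Var}(C_i)}{p_i}=1.$$
Thus $\varepsilon(X_t)$ is neither independent of $W$ nor a function of $W$.
\end{corollary}

Indeed, $\EE C_i=p_i$ and $\EE C_i^2=\PP(\varepsilon(X_t)=\varepsilon(Y_t)=i)$, so the identity restates (iii). The two excluded cases would give the values $0$ and $N-1$.

\smallskip
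\textbf{The case $N=2$.} Proposition \ref{dist} below applies to every coupling. When $N=2$, formula \eqref{hD} and assertion (b) give $\EE[d(\bX_t,\bY_t)]=0$, which is the known pathwise uniqueness from the origin.

\smallskip
Let us describe the proof and what it owes to earlier work. As in \cite{HA}, we use Tsirelson's perturbation, in which the two noises have correlation $r<1$, to bound the mean distance from below, and we obtain (ii) by balayage. The argument of \cite{HA} then needs four technical ingredients:
\begin{itemize}
\item the decomposition of the distance between two spider martingales \cite[Proposition 7]{BEKSY};
\item Tsirelson's lemma on the local times of correlated reflecting Brownian motions \cite[Lemma 4.12]{T};
\item the vanishing of the local time of the distance when $r=1$, proved in \cite[Proposition 2.1]{HA} by interpolating between skew Brownian motions;
\item the convergence in law of the perturbed couplings.
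\end{itemize}
None of these is assumed here. The second and third are both replaced by Lemma \ref{key}, a single Bessel-type estimate which holds for all $r\le1$. For $r<1$ it is close in spirit to \cite{T,EY}. The first is replaced by the observation that the squared distance is a quadratic polynomial in the coordinates \eqref{coord}. The fourth is replaced by Fatou's lemma.

Section \ref{false} is a complement. It refutes the independence statement by a direct computation, which does not use Theorem \ref{main}, and it locates the error in \cite{HA}.

\section{Proofs}

\subsection{The smoothed distance}

In this subsection $N\ge2$ and $r\in[0,1]$. The pairs $(X,W)$ and $(Y,W')$ are any two solutions of $(I)$ in one filtration such that $\langle W^i,W'^j\rangle_t=rt\,1_{\{i=j\}}$. Let $\sigma_s=1$ if $X_s$ and $Y_s$ belong to the same $E_i^*$, and $\sigma_s=0$ otherwise. Then
$$d\langle B^X,B^Y\rangle_s=\gamma_s\,ds,\qquad\text{where }\gamma_s=r\sigma_s.$$
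We write $U\simeq V$ when $U-V$ is a martingale.

\begin{lemma}\label{key}
For all $t>0$,
$$\EE\int_0^t\frac{1-\gamma_s}{|X_s|+|Y_s|}\,ds\le2\sqrt{2t}.$$
\end{lemma}

\begin{proof}
Let $\delta>0$ and $R=(\delta^2+|X|^2+|Y|^2)^{1/2}$. We have $d(R^2)=2|X|\,dB^X+2|Y|\,dB^Y+2\,ds$, so by It\^o's formula
$$R_t\simeq\int_0^t\Big(\frac1{R_s}-\frac{|X_s|^2+|Y_s|^2+2\gamma_s|X_s||Y_s|}{2R_s^3}\Big)ds.$$
The numerator of the second fraction is at most $(1+\gamma_s)R_s^2$. Therefore
$$\EE\int_0^t\frac{1-\gamma_s}{2R_s}\,ds\le\EE R_t\le\sqrt{\delta^2+2t}.$$
Since $R\le\delta+|X|+|Y|$, the lemma follows as $\delta\downarrow0$.
\end{proof}

Set
$$D=d(\bX,\bY),\qquad S=|\bX|+|\bY|,\qquad\Lambda=L^X+L^Y,\qquad\theta=\frac{N-2}N.$$
Let $a=\sum_i(Np_i)^{-1}1_{E_i^*}(X)$, let $b$ be the same function of $Y$, and put $v^\pm=a^2+b^2\pm2\gamma ab$. The processes $v^\pm$ are bounded and nonnegative. For $\delta>0$, let $h(u)=\sqrt{\delta^2+u^2}$ and define the nondecreasing processes
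$$I^\delta_t=\frac12\int_0^th''(S_s)\,v^+_s\,ds,\qquad J^\delta_t=\frac12\int_0^th''(D_s)\,v^-_s\,ds.$$

\begin{proposition}\label{dist}
We have
\begin{align}
h(S_t)&\simeq\int_0^th'(S_s)\,d\Lambda_s+I^\delta_t,\label{hS}\\
h(D_t)&\simeq\theta\int_0^th'(S_s)\,d\Lambda_s+J^\delta_t.\label{hD}
\end{align}
Moreover, for each $t$, as $\delta\downarrow0$:
\begin{itemize}
\item[(a)] if $r<1$, then $\EE I^\delta_t\to0$;
\item[(b)] if $r=1$, then $\EE J^\delta_t\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{coord}, $dS=a\,dB^X+b\,dB^Y+d\Lambda$ and $d\langle S\rangle=v^+ds$, which gives \eqref{hS}.

Next, $D^2=S^2-4\sum_i\bX^i\bY^i$. As $|\bY|\,dL^X+|\bX|\,dL^Y=S\,d\Lambda$, the product rule and \eqref{coord} give
$$d\sum_i\bX^i\bY^i=\sigma\big(|\bY|a\,dB^X+|\bX|b\,dB^Y\big)+\frac1NS\,d\Lambda+\gamma ab\,ds.$$
Hence $d(D^2)=dM+2\theta S\,d\Lambda+v^-ds$, where
$$dM=\begin{cases}2S\,(a\,dB^X+b\,dB^Y)&\text{on }\{\sigma=0\},\\
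2(|\bX|-|\bY|)(a\,dB^X-b\,dB^Y)&\text{on }\{\sigma=1\}.\end{cases}$$
In both cases $d\langle M\rangle=4D^2v^-ds$. It\^o's formula for $\sqrt{\delta^2+D^2}$ now reads
$$dh(D)=\frac{dM}{2h(D)}+\frac{\theta S}{h(D)}\,d\Lambda+\frac{\delta^2v^-}{2h(D)^3}\,ds.$$
The first term has bracket at most $v^-ds$, so it defines a martingale. Since $D=S$ on the support of $d\Lambda$ and $h''=\delta^2/h^3$, this is \eqref{hD}.

For $u>0$ we have $h''(u)\le1/u$, and $h''(u)\to0$ as $\delta\downarrow0$. Also $S\ge(|X|+|Y|)/N$. By Lemma \ref{key} and dominated convergence,
$$\EE\int_0^t(1-\gamma_s)\,h''(S_s)\,ds\longrightarrow0.$$
If $r<1$, then $1-\gamma\ge1-r$, and (a) follows. If $r=1$, then $v^-=0$ on $\{\sigma=1\}$, while $D=S$ and $\gamma=0$ on $\{\sigma=0\}$. So $h''(D)v^-=(1-\gamma)h''(S)v^-$, and (b) follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first define the perturbed couplings, by the usual Yamada--Watanabe construction. Let $Q(w,\cdot)$ be the conditional law of a solution of $(I)$ given that its noise is $w$. Take independent Brownian motions $W,\hat W$ in $\mathbb R^N$ and put $W^r=rW+\sqrt{1-r^2}\,\hat W$. Given $(W,\hat W)$, sample $X$ and $Y$ independently from $Q(W,\cdot)$ and $Q(W^r,\cdot)$. Denote the resulting probability by $\PP_r$.

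Let $A,A'$ be sets of paths determined by time $t$. The increments after $t$ of the noise of a solution are independent of $\mathcal F_t$, so $Q(w,A)$ depends only on $w|_{[0,t]}$, up to a null set. Thus
$$\PP_r(X\in A,\,Y\in A'\,|\,W,\hat W)=Q(W,A)\,Q(W^r,A')$$
depends only on $(W,\hat W)|_{[0,t]}$. It follows that $(W,\hat W)$ is a Brownian motion in the filtration generated by all four processes. So $(X,W)$ and $(Y,W^r)$ are solutions in this filtration, and Proposition \ref{dist} applies. The Wiener coupling has the law of $(X,Y,W)$ under $\PP_1$; in particular its law is symmetric in $X$ and $Y$.

\begin{proof}[Proof of (i)]
Subtracting $\theta$ times \eqref{hS} from \eqref{hD} removes the local times:
\begin{equation}\label{diff}
h(D)-\theta h(S)\simeq J^\delta-\theta I^\delta.
\end{equation}
Since $|h(u)-u|\le\delta$ for $u\ge0$, we get, for every $r\in[0,1]$,
\begin{equation}\label{mean}
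\EE_r[D_t-\theta S_t]=\lim_{\delta\downarrow0}\EE_r[J^\delta_t-\theta I^\delta_t].
\end{equation}
By (a), this quantity is nonnegative when $r<1$.

To pass to $r=1$, note that $S-D=2\sum_i\min(\bX^i,\bY^i)$. With $F_{i,u}(W)=\PP(\bX^i_t>u\,|\,W)$, conditional independence gives
$$\EE_r[S_t-D_t]=2\sum_i\int_0^\infty\EE\big[F_{i,u}(W)F_{i,u}(W^r)\big]\,du.$$
For any bounded measurable $F$, we have $F(W^r)\to F(W)$ in $L^2$ as $r\uparrow1$. This is clear for continuous $F$, and it extends by density because all the $W^r$ have the same law. Fatou's lemma therefore gives $\EE_1[S_t-D_t]\le\liminf_{r\uparrow1}\EE_r[S_t-D_t]$. As $\EE_rS_t=2\sqrt{2t/\pi}$ does not depend on $r$, we obtain
$$\EE_1[D_t-\theta S_t]\ge0.$$

From now on we work with the Wiener coupling, in the filtration in which it is given. By (b) and \eqref{mean}, the nonpositive numbers $-\theta\,\EE I^\delta_t$ have a nonnegative limit. Since $N\ge3$, we have $\theta>0$, and so
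\begin{equation}\label{Izero}
\EE I^\delta_t\longrightarrow0.
\end{equation}
Thus $I^\delta_t$ and $J^\delta_t$ both tend to $0$ in $L^1$. By \eqref{diff}, $D-\theta S$ is an $L^1$ limit of martingales, hence a martingale. Taking expectations gives the value of $\EE D_t$.
\end{proof}

\begin{proof}[Proof of (ii)]
Take expectations in \eqref{hS}, let $\delta\downarrow0$ and use \eqref{Izero}. This gives $\EE S_t=\EE\int_0^t1_{\{S_s>0\}}\,d\Lambda_s$. But $\EE S_t=\EE\Lambda_t$, so $d\Lambda$ does not charge the common zeros of $X$ and $Y$.

Apply (B) to $Z=|X|$ and $k_s=1_{\{Y_s=0\}}$, and write $g=g^X_t$. Since $g^X_s=s$ for $dL^X$-almost every $s$,
$$\EE\big[|X_t|\,1_{\{Y_g=0\}}\big]=\EE\int_0^t1_{\{Y_s=0\}}\,dL^X_s=0.$$
Therefore
\begin{equation}\label{nonzero}
Y_g\ne0\quad\text{a.s.},
\end{equation}
and in particular $g^X_t\ne g^Y_t$ a.s.

The bracket of $B^Y-B^X$ is $2\int(1-\sigma_s)\,ds$. So, almost surely, $|Y|-|X|$ is constant on every interval on which $\sigma=1$. Suppose that $X_t$ and $Y_g$ both lie in $E_i^*$. Then $X\in E_i^*$ on $(g,t]$, and $|Y|=|X|+|Y_g|$ from time $g$ until $Y$ vanishes or time $t$ is reached. Consequently $Y$ does not vanish on $[g,t]$. This proves the inclusion $\subset$ in
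\begin{equation}\label{rays}
\{X_t\in E_i^*,\ Y_g\in E_i^*\}=\{X_t\in E_i^*,\ Y_t\in E_i^*,\ g^Y_t<g^X_t\}\quad\text{a.s.},
\end{equation}
and the other inclusion follows from the continuity of $Y$. On this event $|Y_t|-|X_t|=|Y_g|>0$. Hence $\PP(X_t=Y_t,\ g^Y_t<g^X_t)=0$, and by symmetry $\PP(X_t=Y_t)=0$.
\end{proof}

For (iii) we need the classical fact that the ray of $X_t$ is independent of the past at time $g^X_t$ (see \cite[Proposition 19]{BEKSY}). We include a proof. Let $q_s$ denote the centred Gaussian density of variance $s$.

\begin{lemma}\label{past}
If $(X,W)$ solves $(I)$, $t>0$ and $k$ is bounded and predictable, then
$$\EE\big[k_{g^X_t}1_{E_i^*}(X_t)\big]=p_i\,\EE\big[k_{g^X_t}\big].$$
\end{lemma}

\begin{proof}
For $s<t$, let $\psi(s,u)=\int_{-u}^uq_{t-s}(z)\,dz$ and
$$H_s=\big(1_{E_i^*}(X_s)-p_i\big)\psi(s,|X_s|)=\sum_j(1_{\{j=i\}}-p_i)\,\psi(s,Np_j\bX^j_s).$$
We have $\partial_s\psi+\frac12\partial_u^2\psi=0$ and $\psi(s,0)=0$. Apply It\^o's formula with \eqref{coord}. The terms in $dL^X$ cancel because $\sum_j(1_{\{j=i\}}-p_i)p_j=0$, and we are left with
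\begin{equation}\label{H}
dH_s=2\big(1_{E_i^*}(X_s)-p_i\big)\,q_{t-s}(|X_s|)\,dB^X_s.
\end{equation}
So $H$ is a bounded martingale on $[0,t)$ with the same zeros as $X$, and (B) gives $\EE[k_{g^X_s}H_s]=0$. As $s\uparrow t$, almost surely $g^X_s=g^X_t$ eventually and $H_s\to1_{E_i^*}(X_t)-p_i$. Dominated convergence ends the proof.
\end{proof}

\begin{proof}[Proof of (iii)]
We use (ii) and symmetry, then \eqref{rays}, then Lemma \ref{past} with $k=1_{E_i^*}(Y)$:
\begin{align*}
\PP(X_t\in E_i^*,\,Y_t\in E_i^*)&=2\,\PP(X_t\in E_i^*,\,Y_t\in E_i^*,\,g^Y_t<g^X_t)\\
&=2\,\PP(X_t\in E_i^*,\,Y_g\in E_i^*)\\
&=2p_i\,\PP(Y_g\in E_i^*).
\end{align*}
Divide by $p_i=\PP(X_t\in E_i^*)$ and sum over $i$. The result is $2\,\PP(Y_g\ne0)$, which equals $2$ by \eqref{nonzero}.
\end{proof}

\section{On the independence statement}\label{false}

Since Theorem \ref{main} (iii) contradicts a published result, we give a separate check which involves only one solution.

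\begin{proposition}
Let $N\ge2$ and let $(X,W)$ solve $(I)$. For all $t>0$,
$$\EE\big[W^i_t\,1_{E_i^*}(X_t)\big]=p_i(1-p_i)\sqrt{\frac{2t}\pi}\ne0.$$
\end{proposition}

\begin{proof}
The martingale $H$ of \eqref{H} has terminal value $H_t=1_{E_i^*}(X_t)-p_i$, so the left side equals $\EE\langle W^i,H\rangle_t$. On $E_i^*$, the law of $X_s$ has density $2p_iq_s$. Thus
\begin{align*}
\EE\langle W^i,H\rangle_t&=2(1-p_i)\int_0^t\EE\big[1_{E_i^*}(X_s)\,q_{t-s}(|X_s|)\big]\,ds\\
&=2p_i(1-p_i)\int_0^t(q_s*q_{t-s})(0)\,ds=2p_i(1-p_i)\,t\,q_t(0).\qedhere
\end{align*}
\end{proof}

In the notation of Corollary \ref{cor}, this says that $\EE[W^i_tC_i]\ne0$. So $C_i$ is not constant, and in the Wiener coupling $\PP(\varepsilon(X_t)=\varepsilon(Y_t)=i)=\EE C_i^2>p_i^2$ for every $i$.

The faulty step in \cite{HA} is the claim that the event $\{g^X_t<g^Y_t\}$ belongs to $\mathcal G_{g^Y_t}$, the completed $\sigma$-field generated by optional processes evaluated at $g^Y_t$. In fact this event depends on whether $X$ returns to $0$ after time $g^Y_t$. To see that the claim fails, consider
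$$A_i=\{X_{g^Y_t}\in E_i^*,\ g^Y_t<g^X_t\}.$$
If the claim held, $A_i$ would belong to $\mathcal G_{g^Y_t}$ and so would be independent of $\{Y_t\in E_i^*\}$. But these two events are a.s.\ disjoint, by \eqref{rays} with $X$ and $Y$ exchanged. Each $A_i$ would then be null, whereas $\sum_i\PP(A_i)=\PP(g^Y_t<g^X_t)=1/2$.

What is true, by \eqref{nonzero} and Lemma \ref{past}, is that $\varepsilon(Y_{g^X_t})$ is well defined and independent of $\varepsilon(X_t)$.

\bigskip
\textbf{Final remarks and open problems.} The argument leaves two questions unanswered.
\begin{itemize}
\item For unequal weights, Theorem \ref{main} (iii) gives only the sum of the numbers $\PP(\varepsilon(Y_t)=i\,|\,\varepsilon(X_t)=i)=2\,\PP(Y_{g^X_t}\in E_i^*)$. Can each of them be computed?
\item What is the law of the random probability vector $(C_1,\dots,C_N)$?
\end{itemize}

\end{document}
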